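# Generic Normal Forms for Quiver Moduli via Degenerations and Matrix Reductions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We iterate the Białynicki-Birula decomposition on quiver moduli and on smooth degenerations of them. We deduce that every coprime moduli space of an acyclic quiver of Picard rank at most six contains a dense open affine space. We also construct affine-linear normal forms over a free algebra for all Kronecker moduli, coprime or not. This answers a question of Schofield for Kronecker quivers.

## 1. Introduction

The representations of a wild quiver cannot be classified, but one may hope for a normal form of the general ones. Schofield [Sc] proves that the moduli space of a Schur root is birational to a space of matrix tuples up to conjugation. In particular, it is rational if the root is indivisible. A normal form asks for more, because every value of the parameters has to be allowed.

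Torus actions are a source of such normal forms; see Reineke [Re], Weist [We], and Kinser and Weist [KW]. Boos and Franzen [BF] identify the weight spaces at a fixed point with Ext-groups and parametrize its attractor by an affine space of representations. They obtain a generic normal form when the open attractor belongs to an isolated fixed point, and they verify this condition for the Kronecker dimension vectors $(2,2r+1)$. They ask whether every coprime moduli space of an acyclic quiver has an open subset isomorphic to an affine space [BF, §7]. Two things stand in the way. Fixed components need not be points, and for a tree the torus acts trivially.

We prove two main results. The first, Theorem 5.2, answers the question positively for **all such moduli spaces of Picard rank at most six**. This covers all coprime dimension vectors and stability conditions on acyclic quivers with at most seven vertices. For trees such as the five-subspace quiver, we let the torus act on a degeneration of the moduli space. The fixed components then parametrize representations with relations. The main point, Theorem 5.1, is that the component with open attractor is nevertheless a moduli space of a quiver without relations.

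The second, Theorem 7.3, removes coprimality for Kronecker quivers, and for many quivers with multiple arrows and any number of vertices. It gives an affine-linear normal form whose parameters may be arbitrary square matrices. Schofield's birational equivalence then becomes an open immersion. Schofield asks whether every Schur root admits a perpendicular category equivalent to the modules over a free algebra, and reports that he can prove this only in special cases [Sc, §1]. Theorem 7.3 gives a positive answer for all Kronecker quivers.

We do not settle either question in general. The question of [BF] is reduced to wild trees in which no two leaves have a common neighbour. Such trees have at least eight vertices.

Section 2 contains a criterion for recognizing quiver moduli. The degenerations are built in Section 3 and their weight spaces are computed in Section 4. Section 5 treats the open attractor. Matrix normal forms are introduced in Section 6 and constructed in Section 7.

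## 2. Quiver Moduli

Let $k$ be an algebraically closed field, of characteristic zero in Sections 2–5. We use the notation $R(Q,d)$, $G_d$, $PG_d$ and $\langle\,,\rangle$ of [BF]. We normalize stability conditions by $\theta(d)=0$, so $M$ is stable if $\theta$ is negative on its proper non-zero subrepresentations.

A *quiver moduli space* means a non-empty variety $X=M^\theta(Q,d)$ with $Q$ finite and acyclic and $d$ $\theta$-coprime. It is smooth, projective and irreducible of dimension $1-\langle d,d\rangle$, and it carries a universal representation [Ki]. Let $\rho(X)$ be its Picard rank.

A *generic normal form* is a locally closed embedding $\mathbb A^n\to R(Q,d)^\theta$ inducing an open immersion into $X$. By the Quillen–Suslin theorem, vector bundles on $\mathbb A^n$ are trivial. So a generic normal form exists if and only if $X$ contains an open affine space.

An *affine fibration* is a Zariski locally trivial fibration in affine spaces. Over an affine base it is isomorphic to a vector bundle [BCW]. Hence the total space of an affine fibration over $\mathbb A^n$ is an affine space.

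We call the presentation $X=M^\theta(Q,d)$ *ample* if all $d_u$ are positive and the unstable locus has codimension at least two. The formula for the Picard rank below is well known; see [FRS].

**Lemma 2.1.** *Let $Q$ be acyclic and let $d$ be indivisible with positive entries. Let $R^\circ\subseteq R(Q,d)$ be an invariant open set whose complement has codimension at least two. If $R^\circ$ is a principal $PG_d$-bundle over a projective variety $X$, then $R^\circ=R(Q,d)^\theta$ for an ample presentation of $X$, and $\rho(X)=|Q_0|-1$.*

*Proof.* The variety $R^\circ$ has trivial Picard group and only constant units. So $\operatorname{Pic}X$ is the character group of $PG_d$, and sections of line bundles are semi-invariants.

Let $\theta$ correspond to an ample bundle, and let $f$ be a section of a positive power. Then $R^\circ_f$ is affine. Its complement in $R(Q,d)_f$ has codimension at least two, so it is empty. Thus $R^\circ$ is the semi-stable locus, and all its points are stable because the action is free. A small generic perturbation of $\theta$ keeps this locus and makes $d$ coprime. ∎

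The next result uses local quivers, as in [AL]. Other reductions of presentations are given in [Do].

**Proposition 2.2.** *Let $A$ be an algebra of global dimension at most two, given by a finite acyclic quiver with relations, and let $\beta$ be an indivisible dimension vector. Let $\mathcal U$ be an affine invariant open subset of the scheme of $\beta$-dimensional representations, with $\operatorname{Ext}^2(L,L)=0$ for all $L\in\mathcal U$. Suppose that an invariant open set $\mathcal U^\circ\subseteq\mathcal U$ is a principal $PG_\beta$-bundle over a connected projective variety $F$.*

*Then $F$ has an ample presentation $M^{\theta'}(Q',d')$. The isomorphism is induced by an exact functor $\Phi:\operatorname{rep}Q'\to\operatorname{mod}A$ which is bijective on all groups $\operatorname{Ext}^r$, $r\ge0$.*

*Proof.* The vanishing of $\operatorname{Ext}^2$ makes $\mathcal U$ smooth. Replace it by the component containing $\mathcal U^\circ$, and remove the divisorial components of $\mathcal U\setminus\mathcal U^\circ$. It remains affine.

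Invariant functions on $\mathcal U$ are constant, so there is a unique closed orbit, say that of $E$. By Matsushima's criterion $\operatorname{Aut}E$ is reductive. Hence $E=\bigoplus_j E_j^{d'_j}$ with $\dim\operatorname{Hom}(E_j,E_{j'})=\delta_{jj'}$. Let $Q'$ be the Ext-quiver of the $E_j$. The normal space to the orbit is $\operatorname{Ext}^1(E,E)=R(Q',d')$. By Luna's slice theorem [Lu], $R(Q',d')/\!\!/G_{d'}$ has the same dimension as $\mathcal U/\!\!/G_\beta$, namely zero. So $Q'$ is acyclic.

The modules filtered by the $E_j$ form an extension-closed abelian subcategory whose simple objects are the $E_j$ [Ri]. Since $\operatorname{Ext}^2_A$ vanishes on it, it is hereditary, and hence equivalent to $\operatorname{rep}Q'$. This defines $\Phi$.

As $\Phi$ is exact, it is the tensor product with a bimodule which is projective over $kQ'$. It therefore induces a morphism from $G_\beta\times^{G_{d'}}R(Q',d')$ to the representation scheme, sending $[1,0]$ to $E$. The image lies in $\mathcal U$, because every orbit closure in $R(Q',d')$ contains $0$. The morphism is injective by full faithfulness, and both varieties are smooth of the same dimension. So it is an open immersion. Its image contains the only closed orbit, and therefore equals $\mathcal U$. Finally, $d'$ is indivisible because $\beta$ is, and Lemma 2.1 applies. ∎

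Taking $A=kQ$ and $\mathcal U=R(Q,d)$, we see that every quiver moduli space $X$ has an ample presentation. Its quiver is connected and has $\rho(X)+1$ vertices.

## 3. Torus Actions on Degenerations

Fix an ample presentation $X=M^\theta(Q,d)$. Two leaves with a common neighbour are called *twins*. In each of two situations we define a quiver $Q^+$, weights $w_c\in\mathbb Z$ on its arrows, and a family $t:\mathcal X\to\mathbb A^1$.

**(I) $Q$ is not a tree.** Put $Q^+=Q$ and $\mathcal X=X\times\mathbb A^1$. Give weight $1$ to one arrow on an unoriented cycle and weight $0$ to all other arrows.

**(II) $Q$ has twins $i,j$, with common neighbour $v$.** In a stable representation, the map at a leaf is injective if the leaf is a source and surjective if it is a sink. The map is not square, since there is no unstable divisor. Modulo base change at the leaf, it is a point of a Grassmannian. By Lemma 2.1, we may therefore reverse its arrow, passing to the cokernel or kernel, and obtain another ample presentation of $X$.

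Make both leaves sources, and then reverse one of maximal dimension. We arrive at
$$i\xrightarrow{\ a\ }v\xrightarrow{\ b\ }j,\qquad d_i+d_j\le d_v. \tag{3.1}$$
After perturbing $\theta$, and passing to the opposite quiver if necessary, we have $\theta_i+\theta_j>0$. Also $\theta_i>0$, because $i$ is a source.

Let $Q^+$ be $Q$ with a new arrow $\varphi:i\to j$. Put $w_\varphi=-1$, and let the other weights be $0$. In every stable representation $M$ of $Q^+$ of dimension vector $d$, **the map $M_a$ is injective**. Indeed, a non-zero vector of its kernel would generate a subrepresentation on which $\theta$ takes the value $\theta_i$ or $\theta_i+\theta_j$. Define
$$\mathcal X=\{([M],t)\in M^\theta(Q^+,d)\times\mathbb A^1 : M_bM_a=tM_\varphi\}.$$
The linear map $M_b\mapsto M_bM_a$ is surjective, so $t$ is a smooth morphism. This family is a quiver analogue of the degenerations of polygon spaces along a diagonal; compare [FH].

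In both situations $t$ is smooth and projective, and $\mathcal X$ restricts to $X\times\mathbb G_m$ over $\mathbb G_m$. In particular $\mathcal X$ is irreducible. The torus $\mathbb G_m$ acts by
$$z.([M],t)=([z^{w_c}M_c],zt),$$
and all limits for $z\to0$ exist.

We use [BB, Thm. 4.1] in the following form. In a smooth quasi-projective $\mathbb G_m$-variety, the attractor of a fixed component is locally closed. Locally over that component, it is equivariantly a product with the positive part of the tangent space. Let $F\subseteq t^{-1}(0)$ be the fixed component whose attractor is open. It is smooth and projective.

**Proposition 3.1.** *Some dense open subset $U\subseteq X$ is an affine fibration over $F$. Moreover, $\rho(F)\le\rho(X)$.*

*Proof.* Let $U$ be the intersection of the attractor with $t^{-1}(1)=X$. The function $t$ has weight one. In a local trivialization it therefore reads $\sum f_ry_r$, where the $y_r$ are the fibre coordinates of weight one and the $f_r$ are functions on the base. The $f_r$ have no common zero, because $t$ is smooth. So the equation $t=1$ defines an affine fibration. Finally, $\operatorname{Pic}X$ surjects onto $\operatorname{Pic}U\cong\operatorname{Pic}F$. ∎

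## 4. The Weight Spaces

A *graded module* is a finite-dimensional representation $L$ of the covering quiver $Q^+(w)$, subject to $L_bL_a=0$ in situation (II). It consists of spaces $L_{u,n}$ and maps $L_{s(c),n}\to L_{t(c),n+w_c}$. We call $n$ the degree. Let $R(\beta)$ be the scheme of graded modules of dimension vector $\beta$.

The fixed components of $M^\theta(Q^+,d)$ are stable moduli spaces of $Q^+(w)$ [We, Thm. 3.8]. Hence there is an indivisible $\beta$ lying over $d$ such that an open set of stable modules in $R(\beta)$ is a principal $PG_\beta$-bundle over $F$. We write $N\in F$ for these modules.

Let $s_\chi$ be the degree shift of [BF], and put $\operatorname{Ext}^r_\chi(L,L')=\operatorname{Ext}^r(L,s_{-\chi}L')$. By the standard projective resolution, these groups are the cohomology of
$$\bigoplus_{u,n}\operatorname{Hom}(L_{u,n},L'_{u,n-\chi})\to\bigoplus_{c,n}\operatorname{Hom}(L_{s(c),n},L'_{t(c),n+w_c-\chi})\to\bigoplus_n\operatorname{Hom}(L_{i,n},L'_{j,n-\chi}). \tag{4.1}$$
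The maps are $f\mapsto(f_{t(c)}L_c-L'_cf_{s(c)})_c$ and $\xi\mapsto\xi_bL_a+L'_b\xi_a$. The last term is omitted in situation (I). Only finitely many degrees will matter, so we may regard graded modules as modules over a finite-dimensional algebra of global dimension at most two.

The second map in (4.1) is the derivative of the relation. The computation in [BF, §6] therefore gives
$$\big(T_{[N]}\,t^{-1}(0)\big)_\chi\cong\operatorname{Ext}^1_\chi(N,N).$$

**Lemma 4.1.** *For $N,N'\in F$ and $\chi<0$ we have $\operatorname{Ext}^*_\chi(N,N')=0$. If $\dim F=\dim X$, this holds for all $\chi\ne0$.*

*Proof.* For $\chi\neq0$, the stable modules $N$ and $s_{-\chi}N'$ have different supports, so $\operatorname{Ext}^0_\chi$ vanishes. The group $\operatorname{Ext}^2_\chi$ is absent in (I), and vanishes in (II) because $N_a$ is injective. Thus $\dim\operatorname{Ext}^1_\chi$ depends only on $\beta$, and we may take $N=N'$. There are no negative tangent weights, since the attractor of $F$ is open. If $\dim F=\dim X$, all tangent weights of $t^{-1}(0)$ along $F$ are zero. ∎

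We will repeatedly use the following observation.

$(\ast)$ *Let $C^0\to C^1\to C^2$ be a complex of vector bundles on an affine scheme, with surjective second map. Then the locus where it is acyclic is affine and open.*

Indeed, this is the locus where $C^0$ and $\ker(C^1\to C^2)$ have equal rank and the determinant of the map between them does not vanish.

For the rest of this section we are in situation (II). Let $H^0_nL$, $H^1_nL$, $H^2_nL$ be the cohomology groups of $L_{i,n}\to L_{v,n}\to L_{j,n}$. We say that $L$ is *exact in degree $n$* if all three vanish.

**Lemma 4.2.** *Let $L,L'$ be graded modules.*

1. *$\operatorname{Ext}^2_\chi(L,L')=\bigoplus_n\operatorname{Hom}(H^0_nL,H^2_{n-\chi}L')$.*
2. *If $H^r_nL\ne0$ and $H^{r+1}_{n-\chi}L'\ne0$ for $r=0$ or $r=1$, then $\operatorname{Ext}^1_\chi(L,L')\ne0$.*
3. *If $L\in F$, $H^2_nL\ne0$ and $H^0_{n+1-\chi}L'\ne0$, then $\operatorname{Ext}^0_\chi(L,L')\ne0$.*

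*Proof.* Part (1) is immediate from (4.1).

For (2), every linear map $H^r_nL\to H^{r+1}_{n-\chi}L'$ is induced by a cocycle with the single component $\xi_a$ (if $r=0$) or $\xi_b$ (if $r=1$). A coboundary of this form induces zero.

For (3), choose a non-zero functional $\lambda$ on $H^2_nL$ and a non-zero $x\in H^0_{n+1-\chi}L'$. Then $\lambda L_\varphi\ne0$, for otherwise a simple summand would split off $L$. The maps $f_i=\lambda(L_\varphi\,\cdot\,)\,x$ and $f_j=\lambda(\cdot)\,L'_\varphi x$ define a non-zero morphism. ∎

**Lemma 4.3.** *Suppose that $\gamma_{i,n}+\gamma_{j,n}\le\gamma_{v,n}$ for all $n$. Then*
$$\mathcal U(\gamma)=\{L\in R(\gamma):\operatorname{Ext}^*_\chi(L,L)=0\text{ for all }\chi<0\}$$
*is affine and open, and $\operatorname{Ext}^2_0(L,L)=0$ on it.*

*Proof.* It suffices to prove that for $\chi\le0$,
$$\operatorname{Ext}^1_{\chi-1}(L,L)=0\ \Longrightarrow\ \operatorname{Ext}^2_\chi(L,L)=0.$$
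We can then apply $(\ast)$ successively for increasing $\chi$, starting where (4.1) is zero.

Suppose that the implication fails. Choose $0\neq x\in H^0_nL$ and a non-zero functional $\lambda$ on $H^2_{n-\chi}L$.

In each degree, the pair $(L_a,L_b)$ deforms to a complex with $L_a$ injective and $L_b$ surjective. To see this, choose a subspace $W$ between $\operatorname{im}L_a$ and $\ker L_b$ whose dimension is that of the source of $L_a$. Then vary $L_a$ among maps into $W$, and $L_b$ among maps killing $W$.

The vanishing of $\operatorname{Ext}^1_{\chi-1}$ is an open condition, and the degrees $n-1$ and $n-\chi+1$ differ from $n$ and $n-\chi$. So we may assume that $H^2_{n-1}L=0$ and $H^0_{n-\chi+1}L=0$.

Take a cocycle of weight $\chi-1$ with the single component $\xi_\varphi:L_{i,n}\to L_{j,n-\chi}$, such that $\lambda(\xi_\varphi x)=1$. It is the coboundary of some $f$, and this $f$ commutes with $L_a$ and $L_b$. So $f_ix$ lies in $H^0_{n-\chi+1}L=0$, and $\lambda f_j$ is a functional on $H^2_{n-1}L=0$. Therefore
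$$\lambda(\xi_\varphi x)=\lambda(f_jL_\varphi x-L_\varphi f_ix)=0,$$
a contradiction. ∎

## 5. The Open Attractor

**Theorem 5.1.** *In both situations, $F$ is a quiver moduli space and $\dim F<\dim X$.*

*Proof.* **Step 1.** We look for an affine invariant open set $\mathcal U\subseteq R(\beta)$ which contains all $N\in F$ and on which $\operatorname{Ext}^2_0(L,L)=0$. Proposition 2.2 then shows that $F$ is a quiver moduli space. In situation (I), take $\mathcal U=R(\beta)$.

In situation (II), fix a general $N\in F$. If $N_b$ is surjective, take $\mathcal U(\beta)$ from Lemma 4.3. So assume that some $H^2_nN$ is non-zero. By (3.1), some $H^1_nN$ is non-zero as well. Let $l$ be the largest degree with $H^1_lN\neq0$. We claim that
$$H^2_nN=0\quad\text{for }n\ge l. \tag{5.1}$$
For $n>l$ this follows from Lemmas 4.1 and 4.2(2). For $n=l$ it holds because otherwise the rank of $N_b$ could be increased.

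Impose on $L\in R(\beta)$ the conditions
$$\operatorname{Ext}^*_\chi(N,L)=0\quad\text{and}\quad\operatorname{Ext}^*_\chi(L,N)=0\qquad\text{for all }\chi<0.$$
They hold on $F$ by Lemma 4.1. The first conditions define an affine open set by $(\ast)$, since $N_a$ is injective.

We impose the second conditions for increasing $\chi$. If they hold in all weights below $\chi$, then Lemma 4.2(2) gives $H^0_nL=0$ for $n<l+\chi$. Together with (5.1), this gives $\operatorname{Ext}^2_\chi(L,N)=0$, so $(\ast)$ applies again. On the resulting affine open set, Lemma 4.2(2) yields
$$H^0_nL=0\ \text{ for } n<l,\qquad H^2_nL=0\ \text{ for } n>l. \tag{5.2}$$
Only degree $l$ can now contribute to $\operatorname{Ext}^2_0(L,L)$.

Suppose that some $N'\in F$ has $H^1_nN'\ne0$ with $n<l$, or $H^2_nN'\ne0$ with $n<l-1$. Impose also $\operatorname{Ext}^*_\chi(N',L)=0$ for $\chi<0$. The set remains affine. Lemma 4.2 gives $H^2_lL=0$ in the first case and $H^0_lL=0$ in the second. We have found $\mathcal U$.

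**Step 2.** We treat the remaining case. Here every $N\in F$ is exact in all degrees other than $l-1$ and $l$, and $H^1_{l-1}N=0$. (In degrees above $l$, use (5.2) and the exactness of a general $N$.) A general $N$ has $H^1_lN\ne0$ and $H^2_{l-1}N\ne0$. So $\operatorname{Ext}^1_1(N,N)\ne0$, and $\dim F<\dim X$.

Define a submodule $N^\flat\subseteq N$ by replacing $N_{j,l-1}$ with the image of $N_b$, and $N_{i,l}$ with the preimage of that image under $N_\varphi$. The map $N_{i,l}\to H^2_{l-1}N$ is surjective, since $N$ has no simple summand. So $N^\flat$ has a constant dimension vector $\beta^\flat$. The quotient $N/N^\flat$ is a sum of copies of the module $S$ with $S_{i,l}=S_{j,l-1}=k$ and $S_\varphi=1$.

By (4.1), $\operatorname{Ext}^*_\chi(S,L)$ vanishes if $L$ is exact in degree $l-\chi$. Likewise $\operatorname{Ext}^*_\chi(L,S)$ vanishes if $L$ is exact in degree $l-1+\chi$. For $\chi<0$, both statements apply to $N$ and $N^\flat$. The long exact sequences give $N^\flat\in\mathcal U(\beta^\flat)$. The vector $\beta^\flat$ satisfies the hypothesis of Lemma 4.3, because $N^\flat_a$ is injective and $N^\flat_b$ is surjective for general $N$.

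The induced morphism $F\to\mathcal U(\beta^\flat)/\!\!/G_{\beta^\flat}$ is constant. So all $N^\flat$ degenerate to the same closed orbit. On that orbit $\operatorname{Ext}^2_0$ vanishes, so in degree $l$ either $b$ is surjective or $a$ is injective. By inverting an invariant function, we obtain an affine open set $\mathcal U^\flat$ which contains all $N^\flat$ and on which the same alternative holds everywhere.

We now modify the quiver in degree $l$.

- If $b$ is surjective, subdivide $a=a''a'$ by a vertex of dimension $\beta_{i,l}$, and replace the relation by $ba''=0$.
- If $a$ is injective, subdivide $b=b''b'$ by a vertex of dimension $\beta_{v,l}-\beta_{i,l}$, and replace the relation by $b'a=0$.

Let $\mathcal U$ be the preimage of $\mathcal U^\flat$ under composition of the two new arrows. It is affine. Each relation contributes a space $\operatorname{Hom}(\ker,\operatorname{coker})$ to $\operatorname{Ext}^2$, as in Lemma 4.2(1), so $\operatorname{Ext}^2$ vanishes on $\mathcal U$.

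Consider the open subset of $\mathcal U$ where $a$ is injective in degree $l$, $b$ is surjective in degree $l-1$, and $a''$ is injective (respectively $b'$ is surjective). Its modules are the same as pairs $(L,W)$, where $W\subseteq L_{v,l}$ has dimension $\beta_{i,l}$ and lies between $\operatorname{im}L_a$ and $\ker L_b$.

Such a pair defines a graded module of dimension vector $\beta$: replace $L_{i,l}$ by $W$, and replace $L_{j,l-1}$ by the push-out of $W\leftarrow L_{i,l}\to L_{j,l-1}$. This construction is inverse to $N\mapsto(N^\flat,N_a(N_{i,l}))$, also in families and on isomorphisms. Hence an open subset of $\mathcal U$ is a principal bundle over $F$. The new dimension vector is indivisible, because the entries of $\beta$ are integer combinations of its entries. Proposition 2.2 completes this case.

**Step 3.** It remains to prove $\dim F<\dim X$ in the cases of Step 1. Suppose that the dimensions agree. Then $X\cong F$ by Proposition 3.1. Let $Q'$, $d'$, $\Phi$ and $E=\bigoplus E_r^{d'_r}$ be as in Proposition 2.2 and its proof. The quivers $Q$ and $Q'$ have the same number of vertices.

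Let $L$ be a graded module. The functor induced by $\Phi$ on bounded derived categories has both adjoints, since both algebras have finite global dimension. So
$$\operatorname{RHom}(\Phi(-),L)=\operatorname{RHom}(-,Z),$$
where $Z$ is a sum of shifts of representations of $Q'$. The locus in $R(Q',d')$ where this is non-zero is therefore either everything or a union of zero sets of determinants. If it misses the stable locus, it is empty, by ampleness. The same holds for $\operatorname{RHom}(L,\Phi(-))$. Applying this to both arguments in Lemma 4.1, we get
$$\operatorname{Ext}^*_\chi(E,E)=0\quad\text{for all }\chi\ne0. \tag{5.3}$$

Let $C$ and $C'$ be the matrices of the Euler forms of $Q$ and $Q'$. Let $P$ be the square matrix whose columns are the ungraded dimension vectors of the $E_r$. The Euler characteristics of (4.1), summed over $\chi$, give the Euler form of $Q$, because the contributions of $\varphi$ and of the relation cancel. So (5.3) yields $P^{T}CP=C'$. Thus $P$ is invertible and
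$$C^{-1}=P\,C'^{-1}P^{T}.$$
The entries of $C^{-1}$ and $C'^{-1}$ count paths. Comparing diagonal entries gives $1\ge\sum_rP_{ur}^2$ for every vertex $u$. Hence $P$ is a permutation matrix.

So $E$ is semisimple, and each vertex $u$ occurs in a single degree $n_u$. Every arrow $c$ of $Q^+$ contributes to $\operatorname{Ext}^1_\chi(E,E)$ for $\chi=n_{s(c)}+w_c-n_{t(c)}$. By (5.3), $w_c=n_{t(c)}-n_{s(c)}$ for all $c$. This is impossible, since $Q^+$ has an unoriented cycle of total weight $\pm1$. ∎

**Theorem 5.2.** *Let $Q$ be acyclic, let $d$ be $\theta$-coprime, and let $X=M^\theta(Q,d)$ be non-empty.*

1. *If $\rho(X)\le6$, in particular if $Q$ has at most seven vertices, then $X$ has a generic normal form.*
2. *If generic normal forms exist for all ample presentations on wild trees without twins, then they exist for all $X$.*

*Proof.* We use induction on $\dim X$. Choose an ample presentation, which has $\rho(X)+1$ vertices.

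Suppose that its quiver is not a tree, or has twins. By Proposition 3.1 and Theorem 5.1, an open subset of $X$ is an affine fibration over a quiver moduli space $F$ with $\dim F<\dim X$ and $\rho(F)\le\rho(X)$. The preimage of an open affine space in $F$ is an open affine space in $X$.

If the quiver is Dynkin or extended Dynkin, then $\dim X\le1$. As $X$ is unirational, it is a point or $\mathbb P^1$. This proves (2).

A tree without twins has at least eight vertices if it has two branch points or a vertex of valency at least four. So the trees without twins on at most seven vertices are of type $A$, $E_6$, $E_7$ or $\widetilde E_6$. None is wild, which proves (1) for $\rho(X)\le6$. Finally, $\rho(X)\le|Q_0|-1$ for every presentation, since $\operatorname{Pic}X$ is a quotient of the character group of $PG_d$. ∎

## 6. Matrix Normal Forms

From now on the characteristic of $k$ is arbitrary, and quivers may have oriented cycles. Let $\Gamma$ be an associative $k$-algebra. For an affine subspace $S=M+R'$ of $R(Q,d)$, put
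$$S(\Gamma)=M\otimes1+R'\otimes\Gamma.$$
Its elements are tuples of matrices over $\Gamma$. The group $G_d(\Gamma)=\prod_u GL_{d_u}(\Gamma)$ acts on such tuples. It contains the diagonally embedded *scalars* $\Gamma^\times$, which preserve every $S(\Gamma)$.

**Definition.** The subspace $S$ is a *matrix normal form* if

- $\dim S=1-\langle d,d\rangle$, and
- for every $\Gamma$, each element of $G_d(\Gamma)$ which maps some point of $S(\Gamma)$ into $S(\Gamma)$ is a scalar.

Transposition turns a matrix normal form into one for the opposite quiver. Adding arrows whose matrices are left arbitrary also preserves the property.

**Proposition 6.1.** *Let $Q$ be acyclic, let $S$ be a matrix normal form of dimension $n$, and let $\Lambda=k\langle t_1,\dots,t_n\rangle$.*

1. *For every $h\geq1$ there is a stability condition $\theta$ such that $S(M_h(k))$ induces an open immersion*
$$M_h(k)^n/\!\!/GL_h\to M^{\theta\text{-sst}}(Q,hd).$$
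*For $h=1$ its image consists of stable points, so $S$ is a generic normal form.*
2. *There is a set $\mathcal N$ of representations, left perpendicular to general representations of all dimension vectors $hd$, such that*
$$\mathcal N^\perp=\{L:\operatorname{Hom}(N,L)=0=\operatorname{Ext}^1(N,L)\text{ for all }N\in\mathcal N\}$$
*is equivalent to the category of finite-dimensional $\Lambda$-modules.*

*Proof.* (1) The morphism $G_{hd}\times^{GL_h}S(M_h(k))\to R(Q,hd)$ is a map between smooth affine varieties of equal dimension. Taking $\Gamma=M_h(k)$ and $\Gamma=M_h(k[\epsilon]/(\epsilon^2))$ shows that it is injective on points and on tangent vectors. So it is an open immersion. Its image is affine, and is therefore the set $\{f\ne0\}$ for a semi-invariant $f$. Let $\theta$ be the weight of $f$ and take quotients. For $h=1$, the group $PG_d$ acts freely on $\{f\neq0\}$, so these points are stable.

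(2) Choose a basis $\xi_1,\dots,\xi_n$ of $R'$. The point $T=M\otimes1+\sum\xi_r\otimes t_r$ of $S(\Lambda)$ defines a homomorphism $kQ\to M_{|d|}(\Lambda)$, where $|d|=\sum d_u$. It gives a functor $H\mapsto T\otimes_\Lambda H$ on all $\Lambda$-modules.

Put $\mathfrak{gl}_d=\prod_u M_{d_u}(k)$. For a $\Lambda$-bimodule $Z$, the commutator with $T$ gives a complex $\mathfrak{gl}_d\otimes Z\to R(Q,d)\otimes Z$. It has the subcomplex $Z\to R'\otimes Z$. For $Z=\operatorname{Hom}_k(H,H')$, these two complexes compute $\operatorname{Ext}^*_Q(T\otimes H,T\otimes H')$ and $\operatorname{Ext}^*_\Lambda(H,H')$. Their quotient
$$(\mathfrak{gl}_d/k)\otimes Z\to(R(Q,d)/R')\otimes Z$$
is given by a square matrix $J$ over $\Lambda\otimes\Lambda^{\rm op}$.

Apply the definition to the square-zero extension $\Gamma=\Lambda\oplus Z$. It shows that this quotient map is injective for every $Z$. So the module presented by the rows of $J$ is zero, and $J$ has a left inverse. The ring $\Lambda\otimes\Lambda^{\rm op}$ embeds in its graded completion, which is local. Hence the left inverse is two-sided.

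Our functor is therefore bijective on all Ext-groups, which means that $kQ\to M_{|d|}(\Lambda)$ is a homological epimorphism. Every homological epimorphism from a hereditary ring is a universal localization [KS, Thm. 6.1]. Let $\mathcal N$ consist of the kernels and cokernels of the inverted maps between finitely generated projectives. Then $\mathcal N^\perp$ consists of the finite-dimensional representations in the essential image of our functor. By the proof of (1), it contains the general representations of dimension vector $hd$. ∎

The next lemma is a form of matrix reduction, in the tradition of the reduction algorithm for boxes; compare [BD].

Let $Y\subseteq R(Q,d)$ be obtained by fixing the matrices of some arrows. Suppose that these matrices form a representation without self-extensions, with endomorphism algebra
$$\big(\operatorname{End}E_1\times\operatorname{End}E_2\big)\oplus D,$$
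where $E_1,E_2$ are vector spaces and $D$ is an ideal of square zero. The space at each vertex is then a sum of copies of $E_1$ and $E_2$, so the remaining matrices split into blocks. Selecting some of these blocks gives a surjection $\pi:Y\to R(Q',d')$, where $Q'$ has two vertices and $d'=(\dim E_1,\dim E_2)$.

**Lemma 6.2.** *Let $S'$ be a matrix normal form for $(Q',d')$ and put $Y'=\pi^{-1}(S')$. Let $\psi:Y\to D$ be affine-linear. Suppose that, for every $\Gamma$,*

- *the set $Y'(\Gamma)$ is stable under $1+D\otimes\Gamma$, and*
- *for each $y\in Y'(\Gamma)$, the map $u\mapsto\psi((1+u)y)$ is a bijection of $D\otimes\Gamma$.*

*Then $S=Y'\cap\psi^{-1}(0)$ is a matrix normal form.*

*Proof.* Let $y$ and $gy$ lie in $S(\Gamma)$. Since $g$ commutes with the fixed matrices, $g=g_0(1+u)$ with $g_0\in G_{d'}(\Gamma)$ and $u\in D\otimes\Gamma$. The element $g_0$ maps $\pi((1+u)y)\in S'(\Gamma)$ into $S'(\Gamma)$, so it is a scalar. Hence $(1+u)y\in S(\Gamma)$, which forces $u=0$. The map $\psi|_{Y'}$ is surjective, so
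$$\dim S=\dim Y-\dim G_{d'}+1-\dim D=1-\langle d,d\rangle .\qquad∎$$

## 7. Application to Kronecker Moduli

Let $K(m)$ be the quiver with two vertices and $m$ parallel arrows. Its indivisible roots with positive entries are the coprime pairs $(p,q)$ with
$$p^2+q^2-mpq\le1. \tag{7.1}$$
Condition (7.1) holds whenever the larger entry is at most $m-1$ times the smaller.

A representation is a tuple of $q\times p$ matrices $A_1,\dots,A_m$. Call a matrix normal form $S$ *adapted* if two conditions hold, each for suitable fixed bases and at all points of $S$:

- the first $q$ columns of $(A_1|\cdots|A_m)$ form the identity matrix;
- the first $p$ rows of the matrix obtained by stacking $A_1,\dots,A_m$ form the identity matrix.

Transposition exchanges these conditions. For $p\le q$ the first implies the second, since it makes $A_1$ constant and injective.

**Proposition 7.1.** *Every coprime pair of positive integers satisfying (7.1) has an adapted matrix normal form.*

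We prove this by induction on $p+q$, simultaneously for all $m$. For $n\ge9$, let $L(n)$ be the quiver with arrows $x_1,\dots,x_n$ from one vertex to another and loops $\ell_1,\dots,\ell_5$ at the first vertex. Put $n_0=\lfloor(n-1)/2\rfloor$.

**Lemma 7.2.** *Let $V,W$ have coprime dimensions $v\ge w\geq1$, and assume Proposition 7.1 for $p+q\le v+w$. Then $(L(n),(v,w))$ has a matrix normal form $S$ with the following properties.*

1. *For every integer $1\le e\le\min(v/w,n_0)$, the map $(x_1,\dots,x_e):V\to W^e$ is constant on $S$ and surjective.*
2. *$S(\Gamma)$ is stable under all substitutions $\ell_j\mapsto\ell_j+\sum_i\phi_{ji}x_i$, where $\phi_{ji}\in\operatorname{Hom}(W,V)\otimes\Gamma$ and $\phi_{1i}=\phi_{2i}=0$ for $i>n_0$.*

*Proof.* We use induction on $v$, for all $n$ at once. If $v/w\le n-1$, take an adapted form for $K(n)$ and leave the loops arbitrary.

Otherwise put $e=\min(\lfloor v/(2w)\rfloor,n)$, so that $e\ge n_0\ge4$. Write $V=K\oplus W^e$. Then $\kappa=\dim K$ is at least $ew$ and is coprime to $w$. Define $Y$ by requiring $(x_1,\dots,x_e)$ to be the projection to $W^e$. This is the setting of Lemma 6.2, with spaces $K,W$ and $D=\operatorname{Hom}(W^e,K)$.

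Write $\ell_j|_K=(\ell_j',\ell_j'')$ with $\ell'_j:K\to K$ and $\ell''_j:K\to W^e$. The element $1+u$ acts by
$$(\ell_j',\ell_j'')\mapsto(\ell_j'+u\ell_j'',\ \ell_j'').$$

If $e<n$, then $e\le\kappa/w<e+2\le2e-1$. Let $\pi$ select $(\ell_1'',\ell_2'')$, a representation of $K(2e)$, and let $S'$ be an adapted form.

If $e=n$, let $\pi$ select $(\ell_1'',\dots,\ell_5'';\ell_1',\dots,\ell_5')$, a representation of $L(5n)$. Obtain $S'$ by induction, and note that $2n\le\lfloor(5n-1)/2\rfloor$.

In both cases $Y'(\Gamma)$ is stable under $1+D\otimes\Gamma$, and $\ell_1''$ is constant and surjective on $Y'$. Choose a right inverse $\sigma$ of $\ell_1''$ and put $\psi=\ell_1'\sigma$. Then $1+u$ changes $\psi$ by $u$, so Lemma 6.2 produces $S$.

Property (1) holds because $e\ge n_0$. The equations of $S$ inside $Y$ involve only the restrictions $\ell_j|_K$, and only those with $j\le2$ if $e<n$. Since $x_1,\dots,x_e$ vanish on $K$, property (2) follows. ∎

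*Proof of Proposition 7.1.* By transposition, assume $p\le q$. If $p=1$, then $q\le m$. We set $(A_1|\cdots|A_q)=I$ and leave the other matrices arbitrary.

Now let $p\geq2$. Then $q/p$ is not an integer, and $c=\lceil q/p\rceil$ satisfies $2\le c\le m$.

**Case 1: $m=2$ or $q/p>3/2$.** As in [Sc], we delete arrows and reflect. Put $m'=\min(m,c+1)$ and $q'=m'p-q$.

If $m'=c$, then $m'=m$ and $0<q'<p$, and the reflection preserves the quadratic form. If $m'=c+1$, then $p<q'<2p$. In either case $(q',p)$ satisfies (7.1) for $m'$, and $q'<q$.

Take an adapted form for $(q',p)$, and write its stacked matrices as $B=\binom{I}{Z}$. Define $S$ by
$$A=(A_1|\cdots|A_{m'})=(-Z\,|\,I),$$
with the remaining $A_r$ arbitrary. It has the required dimension.

Over any $\Gamma$, the matrix $B$ is injective and $\ker A=\operatorname{im}B$. So an isomorphism between two points of $S(\Gamma)$ induces one between the corresponding matrices $B$. Its component in $GL_p(\Gamma)$ is therefore a scalar. The last $q$ columns show that its component in $GL_q(\Gamma)$ is the same scalar. Reversing the order of the bases and of the first $m'$ arrows makes $S$ adapted.

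**Case 2: $m\ge3$ and $q/p\le3/2$.** Write $p=e(q-p)+s$ with $0\le s<q-p$, and put $r=q-p-s$. Then $e\ge2$ and $\gcd(r,s)=1$. Let $\dim E_1=r$ and $\dim E_2=s$. Identify the source and target spaces with
$$E_1[z]_{\le e-1}\oplus E_2[z]_{\le e}\qquad\text{and}\qquad E_1[z]_{\le e}\oplus E_2[z]_{\le e+1},$$
where the subscripts bound the polynomial degree.

Define $Y$ by letting $A_1$ be the inclusion and $A_2$ be multiplication by $z$. Any matrix normal form contained in $Y$ is adapted: list the monomials of top degree first in the source.

The pair $(A_1,A_2)$ is the general matrix pencil. It has no self-extensions, and its endomorphism algebra is as in Lemma 6.2, with
$$D=\{u_0+u_1z:\ u_0,u_1\in\operatorname{Hom}(E_1,E_2)\}.$$
If $s=0$, then $r=1$, and $Y$ itself is a matrix normal form. So let $s>0$.

Consider the blocks
$$x_{ij}:z^jE_2\to z^iE_1,\qquad y_{ij}:z^jE_2\to z^iE_2,\qquad y'_{ij}:z^jE_1\to z^iE_1$$
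of $A_3$. Conjugation by $1+u$ fixes every $x_{ij}$. With $x_{-1,j}=0$, it acts on the other blocks needed below by
$$y_{ij}\mapsto y_{ij}+u_0x_{ij}+u_1x_{i-1,j},\qquad y'_{ij}\mapsto y'_{ij}-x_{ij}u_0-x_{i,j+1}u_1. \tag{7.2}$$

Let $\pi$ select the nine blocks $x_{ij}$ with $0\le i,j\le2$, listed so that the first four are $x_{00},x_{01},x_{10},x_{11}$. Complete $\pi$ and choose $S'$ as follows.

- If $r\le s$, also select $y_{00},y_{01},y_{02},y_{10},y_{11}$, and apply Lemma 7.2 for $L(9)$.
- If $s<r\le2s$, select nothing more, and take an adapted form for $K(9)$.
- If $r>2s$, also select $y'_{00},y'_{10},y'_{20},y'_{01},y'_{11}$, and apply the transpose of Lemma 7.2 for $L(9)$.

The induction hypothesis is available because $r+s<p+q$. In each case $Y'(\Gamma)$ is stable under $1+D\otimes\Gamma$, by (7.2) and Lemma 7.2(2).

If $r\le2s$, there are constant maps $\sigma_0,\sigma_1:E_1\to E_2$ with $x_{00}\sigma_0+x_{01}\sigma_1=1$ on $Y'$. Put
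$$\psi=(y_{00}\sigma_0+y_{01}\sigma_1,\ y_{10}\sigma_0+y_{11}\sigma_1).$$
Then $1+u$ changes $\psi$ by
$$\big(u_0,\ u_1+u_0(x_{10}\sigma_0+x_{11}\sigma_1)\big),$$
which depends bijectively on $u$.

If $r>2s$, the map $(x_{00}|x_{01}):E_2^2\to E_1$ is constant and injective on $Y'$. Choose a left inverse $\lambda$ and put $\psi=\lambda y'_{00}$. Then $1+u$ changes $\psi$ by $-(u_0,u_1)$.

In both cases Lemma 6.2 finishes the proof. ∎

For a quiver $Q$ and a dimension vector $d$ with positive entries, let $m_{ij}$ be the number of arrows $i\to j$. Call a pair $(i,j)$ of distinct vertices *thick* if $d_i^2+d_j^2\le m_{ij}d_id_j$.

**Theorem 7.3.** *Let $d$ be indivisible with positive entries. Suppose that either $Q=K(m)$ and $d$ is a root, or the thick pairs form a connected graph on $Q_0$. Then $(Q,d)$ has a matrix normal form. If $Q$ is acyclic, both conclusions of Proposition 6.1 hold.*

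*In particular, for every such root $(p,q)$ of $K(m)$ and every $h\ge1$, the Kronecker moduli space $M^{\rm sst}(K(m),(hp,hq))$ has a dense open subset isomorphic to*
$$M_h(k)^{\,mpq-p^2-q^2+1}/\!\!/GL_h .$$

*Proof.* The first case is Proposition 7.1. The stability condition of Proposition 6.1 is then a positive multiple of the standard one, because it is the weight of a non-constant semi-invariant.

In the second case we use induction on $|Q_0|$. For one vertex we have $d=1$, and $S=R(Q,d)$ works.

Otherwise, choose a thick pair $(i,j)$ and put $g=\gcd(d_i,d_j)$. Let $S_0$ be a matrix normal form for $K(m_{ij})$ and $(d_i/g,d_j/g)$. Let $Y\subseteq R(Q,d)$ be the subspace where the arrows $i\to j$ lie in $S_0(M_g(k))$.

Then $Y$ identifies with $R(Q',d')$, where $Q'$ is obtained as follows. The vertices $i,j$ are merged into one vertex of dimension $g$. The parameters of $S_0$ become loops, and all other arrows are split into blocks. A count gives $\langle d',d'\rangle_{Q'}=\langle d,d\rangle_Q$.

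By the defining property of $S_0$ for the algebra $M_g(\Gamma)$, isomorphisms between points of $Y(\Gamma)$ lie in $G_{d'}(\Gamma)$. So a matrix normal form for $(Q',d')$ is also one for $(Q,d)$. The vector $d'$ is indivisible. Merging does not increase any dimension, and it does not decrease the number of matrix entries between two remaining vertices. Hence the thick pairs still connect all vertices, and the induction applies. ∎

**Example 7.4.** For $K(3)$ and $(p,q)=(5,7)$ we have $e=2$ and $r=s=1$. The matrices $A_1,A_2$ are constant. The $7\times5$ matrix $A_3$ is subject only to $x_{00}=1$ and $y_{00}=y_{10}=0$. Substituting arbitrary $h\times h$ matrices for its other $32$ entries gives the open subset $M_h(k)^{32}/\!\!/GL_h$ of $M^{\rm sst}(K(3),(5h,7h))$.
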